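\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Walls}{\mathcal W}
\newcommand{\Sep}{\mathsf W}
\newcommand{\Num}{\mathsf N}
\newcommand{\lk}{\mathsf{lk}}
\newcommand{\In}{\mathsf{In}}
\newcommand{\Gap}{\mathsf{Gap}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\down}[1]{{\downarrow_{#1}}}

\title[Counting orders in arbitrary acyclic domains]{Counting orders in arbitrary acyclic domains:\\ an asymptotic form of Fishburn's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

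\begin{document}

\begin{abstract}
Let $f(n)$ be the maximum size of an acyclic (or Condorcet) domain on $n$ candidates. Fishburn conjectured that $f(n+m)\le f(n+1)f(m+1)$. We prove this inequality up to a quasi-polynomial factor: there is a constant $\gamma$ with $\log f(n)=n\log\gamma-O(\log^2n)$. In particular, the growth constant $\gamma$ is computable. The proof shows that every acyclic domain is covered by polynomially many balanced instances of Fishburn's replacement scheme. We also give a recursive formula for the size of an arbitrary maximal acyclic domain. It can be evaluated in polynomial time from the never conditions, whereas the same problem is $\#\mathrm P$-hard without maximality.
\end{abstract}

\maketitle

\section{Introduction}

A set of linear orders on $n$ candidates is an \emph{acyclic domain}, or \emph{Condorcet domain}, if pairwise majority voting creates no cycle whenever all ballots are taken from it. Two enumerative questions run through the subject: how many orders does a given maximal acyclic domain contain, and how large is the maximum $f(n)$ over all acyclic domains? We begin with what is known about each of them.

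\medskip
The first question has been answered for special families. Galambos and Reiner~\cite{GR} identified certain maximal acyclic domains with the order ideals of a poset on the crossings of a pseudoline arrangement, and computed the size of Fishburn's alternating scheme in this way. These are the domains of tiling type of Danilov, Karzanov and Koshevoy~\cite{DKK}. Labb\'e and Lange~\cite{LL} used cut paths to compute the size of every Cambrian acyclic domain, and showed that the alternating scheme is the largest of these in type~$A$. However, already for $n=8$ the largest acyclic domain is not of tiling type~\cite{LMR}.

\medskip
For the second question, exact values are known only for $n\le 8$, see~\cite{ALLMR,LMR}. Fishburn's \emph{replacement scheme}~\cite{F97} shows that
\begin{equation}\label{eq:super}
	f(k+\ell-1)\ge f(k)f(\ell),
\end{equation}
so Fekete's lemma gives a growth constant
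\begin{equation}\label{eq:gamma}
	\gamma:=\lim_{n\to\infty}f(n)^{1/n}=\sup_{n\ge2}f(n)^{1/(n-1)}.
\end{equation}
Raz~\cite{Raz} proved that $\gamma$ is finite. Lower bounds are due to Fishburn~\cite{F97}, to Karpov and Slinko~\cite{KS}, and to Karpov, Markstr\"om, Riis and Zhou~\cite{KMRZ}, who obtained $\gamma>2.1981$ by applying~\eqref{eq:gamma} to domains found on a supercomputer. Whether $\gamma=\sqrt5$ is asked in~\cite{ALLMR}.

None of these results says how fast the supremum in~\eqref{eq:gamma} is approached. They leave open that much better domains appear at some uncontrolled number of candidates, in which case no list of values of $f$ could be used to pin down $\gamma$. Fishburn~\cite{F02} conjectured a converse to~\eqref{eq:super} that would rule this out, namely
\begin{equation}\label{eq:conj}
	f(n+m)\le f(n+1)f(m+1)\qquad\text{for all $n,m\ge1$.}
\end{equation}
It would imply $\gamma^{n-2}\le f(n)\le\gamma^{n-1}$. To our knowledge, no estimate of $f(n)/\gamma^n$ better than the ineffective $e^{-o(n)}$ from Fekete's lemma has been available.

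\medskip
We address both questions with no assumption of connectedness, of maximal width, or on the type of the never conditions. Our three main results are the following.
\begin{compactitem}
	\item Theorem~\ref{thm:bounds} shows that $\gamma^{n-1}n^{-O(\log n)}\le f(n)\le\gamma^{n-1}$, and that the loss is only polynomial for some $n$ in every range $p\le n\le 3p$. Consequently, \eqref{eq:conj} holds when the two shifts by $1$ are replaced by $O(\log^2 n)$ and $O(\log^2 m)$, and $\gamma$ is computable.
	\item Theorem~\ref{thm:bracketing} is the structural reason. Each acyclic domain admits a family of at most $n^8$ sets of candidates such that every one of its orders can be split recursively into two intervals, down to single candidates, using only sets of the family.
	\item Theorem~\ref{thm:formula} gives a recursive formula for the size of any maximal acyclic domain, which can be evaluated in time polynomial in $n$.
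\end{compactitem}
The exact inequality~\eqref{eq:conj} remains open, and we do not obtain useful numerical bounds on $\gamma$.

Our starting point is the theorem of Puppe and Slinko~\cite{PS} that a maximal acyclic domain carries a median graph. The implications between pairwise comparisons that we use are those recorded by the Condorcet root posets of Gao and Peng~\cite{GP}. In a domain of tiling type, each edge of the median graph exchanges two adjacent candidates. In general an edge may move whole blocks of candidates, and such blocks may be nested to a depth linear in $n$. The work consists in controlling this nesting.

\medskip
Section~\ref{sec:pp} treats peak-pit domains, where a short argument suffices, and shows why that argument fails in general. Section~\ref{sec:general} deals with arbitrary domains. We introduce walls in Section~\ref{ssec:walls} and study their nesting in Section~\ref{ssec:nesting}. Sections~\ref{ssec:cuts} and~\ref{ssec:enum}, which are independent of each other, prove Theorems~\ref{thm:bracketing} and~\ref{thm:formula}. Section~\ref{sec:examples} contains examples, including the hardness of counting without maximality. The bounds on $f(n)$ are derived in Section~\ref{sec:bounds}.

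\section{Prefixes and the peak-pit case}\label{sec:pp}

\subsection{Never conditions and replacement}

Let $X$ be a set of $n$ candidates. An \emph{order} is a linear order on $X$, written as a word $\sigma=x_1\ldots x_n$. The sets $\{x_1,\dots,x_t\}$ with $0\le t\le n$ are its \emph{prefixes}, and the sets $\{x_{s+1},\dots,x_t\}$ with $s<t$ are its \emph{intervals}.

A \emph{never condition} on a triple $T\subseteq X$ requires that a specified member of $T$ is never first, never in the middle, or never last among the members of $T$. By Sen's criterion~\cite{Sen}, see also \cite[Theorem~1]{PS}, a set of orders is an acyclic domain if and only if it satisfies a never condition on every triple. Hence the restriction of an acyclic domain to a subset of $X$ is acyclic. A domain is \emph{peak-pit} if it satisfies a never-first or a never-last condition on every triple. An acyclic domain is \emph{maximal} if it is maximal under inclusion.

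The replacement scheme takes acyclic domains on disjoint sets of $k$ and $\ell$ candidates, and substitutes the words of the first for one fixed letter in the words of the second, in all possible ways. The result is acyclic, which gives~\eqref{eq:super}. Since $f(2)=2$, we have in particular $f(n+1)\ge 2f(n)$.

\subsection{Counting prefixes}

Let $h(n)$ be the maximum size of a peak-pit domain on $n$ candidates. Concatenation gives $h(k+\ell)\ge h(k)h(\ell)$, so $\eta:=\lim h(n)^{1/n}=\sup h(n)^{1/n}$ exists.

\begin{proposition}\label{prop:pp}
	For all $n\ge 1$ we have $\eta^n/(8n^2)\le h(n)\le\eta^n$.
\end{proposition}

\begin{proof}
	Consider all prefixes of the orders in a nonempty peak-pit domain on $n\ge2$ candidates. If $z$ is never first in $T$, then no prefix meets $T$ in $\{z\}$. If $z$ is never last, then no prefix meets $T$ in $T\setminus\{z\}$. Thus the prefixes shatter no triple, and by the Sauer--Shelah lemma~\cite{Sauer} there are at most $1+n+\binom n2$ of them. Every size from $0$ to $n$ occurs, so at most $1+\binom n2\le n^2/2$ prefixes have a given size $k$. Therefore $h(n)\le\frac{n^2}{2}h(k)h(n-k)$. For $b(n):=8n^2h(n)$ this gives $b(2n)\le b(n)^2$, and iterating yields $\eta^n\le b(n)$.
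\end{proof}

Never-middle conditions destroy this argument. They cannot simply be ignored, since the replacement scheme creates them.

\begin{example}\label{ex:caterpillar}
	Take all orders on $\{1,\dots,n\}$ in which each $i$ comes before all larger candidates or after all of them. The smallest member of a triple is never in the middle, so this is an acyclic domain, of size $2^{n-1}$. Every subset of $\{1,\dots,n\}$ is a prefix of one of its orders.
\end{example}

\section{Structure and enumeration -- General case}\label{sec:general}

Unless stated otherwise, $D$ is a maximal acyclic domain on a set $X$ of $n\ge2$ candidates. Let $D_{ab}$ be the set of orders in $D$ that place $a$ before $b$. We use two known results.

\smallskip\noindent
\emph{Helly property} \cite[Section~2]{PS}. If nonempty sets of the form $D_{ab}$ intersect pairwise, then they have a common element. (This holds because $D$ contains the majority order of any three of its members.)

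\smallskip\noindent
\emph{Gallai's theorem} \cite{Gallai,GS}. If the edges of a complete graph with at least two vertices are coloured so that no triangle has three colours, then the vertices can be partitioned into at least two parts such that at most two colours occur between different parts.

\subsection{Walls}\label{ssec:walls}

\begin{definition}[Walls]
	Consider the pairs $\{a,b\}$ for which $D_{ab}$ and $D_{ba}$ are both nonempty, and call two such pairs equivalent if they induce the same partition $\{D_{ab},D_{ba}\}$ of $D$. A \emph{wall} is an equivalence class, and the two parts of the partition are its \emph{sides}. We view a wall $H$ as a graph whose edges are its pairs. The set $V(H)$ of their endpoints is the \emph{support} of $H$. The set of all walls is $\Walls$.
\end{definition}

There are at most $\binom n2$ walls. For $\sigma,\tau\in D$, let $\Sep(\sigma,\tau)$ be the set of walls that \emph{separate} them, that is, have them on different sides. The two orders disagree exactly on the edges of these walls. We say that $\sigma$ is \emph{incident} to $H$ if there is an order $\sigma^H\in D$ with $\Sep(\sigma,\sigma^H)=\{H\}$. Two walls \emph{cross} if each side of one meets each side of the other. No wall crosses itself.

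For $\beta\in D$, write $J\le_\beta H$ if every order in $D$ that is separated from $\beta$ by $H$ is also separated from $\beta$ by $J$. This is a partial order on $\Walls$, every set $\Sep(\beta,\sigma)$ is an order ideal, and crossing walls are incomparable. The next lemma collects standard facts on median graphs.

\begin{lemma}\label{lem:median}
	Let $\beta,\sigma\in D$.
	\begin{compactenum}[i)]
		\item Two walls in $\Sep(\beta,\sigma)$ cross if and only if they are incomparable under $\le_\beta$.
		\item Every order ideal $\cI\subseteq\Sep(\beta,\sigma)$ equals $\Sep(\beta,\tau)$ for a unique $\tau\in D$.
		\item If $H$ and $K$ cross, then $D$ contains four orders $\tau,\tau^H,\tau^K$ and $(\tau^H)^K=(\tau^K)^H$.
	\end{compactenum}
\end{lemma}

\begin{proof}
	Call the side of a wall that contains $\beta$ near, and the other side far. For two walls in $\Sep(\beta,\sigma)$, the near sides share $\beta$ and the far sides share $\sigma$. The far side of $H$ meets the near side of $J$ exactly when $J\not\le_\beta H$. This proves~i). It also shows that the far sides of the walls in $\cI$ and the near sides of all other walls intersect pairwise, so ii) follows from the Helly property. For~iii), choose $\sigma$ on the far side of both walls. Apply~ii) to the ideal of walls strictly below $H$ or $K$, and to its unions with $\{H\}$, $\{K\}$ and $\{H,K\}$.
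\end{proof}

If $E\subseteq\Sep(\beta,\sigma)$ for some $\sigma\in D$, let $\beta_E\in D$ be the order for which $\Sep(\beta,\beta_E)$ is the $\le_\beta$-ideal generated by $E$. It does not depend on $\sigma$.

A set $M\subseteq X$ is a \emph{module} of a wall $H$ if each $z\in X\setminus M$ is adjacent in $H$ to all of $M$ or to none of $M$. An interval of $\sigma$ that is a module of every wall in $\Sep(\sigma,\tau)$ is also an interval of $\tau$. In this situation, maximality lets us mix the two orders.

\begin{lemma}[Exchange]\label{lem:exchange}
	Let $\sigma,\tau\in D$, and let $M$ be an interval of $\sigma$ that is a module of every wall in $\Sep(\sigma,\tau)$. Then the order $\pi$ obtained from $\sigma$ by arranging $M$ as in $\tau$ belongs to $D$.
\end{lemma}

\begin{proof}
	It suffices to show that $D\cup\{\pi\}$ satisfies a never condition on each triple $T$. If $|T\cap M|\ne2$, then $\pi$ agrees on $T$ with $\sigma$ or with $\tau$. Let $T=\{a,b,z\}$ with $a,b\in M$ and $z\notin M$. If $z$ lies on the same side of $M$ in $\sigma$ and in $\tau$, then $\pi$ agrees with $\tau$ on $T$. Otherwise $\{z,a\}$ is an edge of a wall in $\Sep(\sigma,\tau)$, and $\{z,b\}$ is an edge of the same wall. As $z$ is not between $a$ and $b$ in $\sigma$, it is between them in no order of $D$. Nor is it between them in $\pi$.
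\end{proof}

\begin{lemma}\label{lem:edge}
	Let $\sigma$ be incident to $H$.
	\begin{compactenum}[i)]
		\item A common interval $M$ of $\sigma$ and $\sigma^H$ is a module of $H$. If it contains an edge of $H$, then $V(H)\subseteq M$.
		\item The graph $H$ is connected, and $V(H)$ is an interval of $\sigma$.
	\end{compactenum}
\end{lemma}

\begin{proof}
	i) The first claim is clear. By Lemma~\ref{lem:exchange}, arranging $M$ as in $\sigma^H$ turns $\sigma$ into an order $\pi\in D$. If $M$ contains an edge of $H$, then $H$ separates $\pi$ from $\sigma$. These two orders differ only inside $M$, so all edges of $H$ lie in $M$.

	ii) If $\{a,b\}\in H$ and $z$ lies between $a$ and $b$ in $\sigma$ or in $\sigma^H$, then $z$ is adjacent to $a$ or to $b$. Hence each connected component of $H$ is an interval of both orders. Now apply~i).
\end{proof}

\subsection{Nesting of walls}\label{ssec:nesting}

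Two crossing walls give a decomposition of an inversion set into two inversion sets. Katth\"an~\cite{Kat} and Dewji et al.~\cite{DDMRWW} describe such decompositions in terms of modules. What we need is proved directly below. The essential use of maximality is Lemma~\ref{lem:rigid}~ii).

Call $M\subseteq X$ \emph{rigid for $K$} if it is an interval of every order incident to $K$. By Lemma~\ref{lem:edge}, the support $V(K)$ is rigid for $K$.

\begin{lemma}\label{lem:rigid}
	Let $M$ be rigid for $K$, and let $H$ and $J$ cross $K$.
	\begin{compactenum}[i)]
		\item The set $M$ is a module of $H$. Either $V(H)\subseteq M$, or $M$ contains no edge of $H$.
		\item If $V(H)\subseteq M$ and $V(J)\not\subseteq M$, then $H$ and $J$ cross.
	\end{compactenum}
\end{lemma}

\begin{proof}
	i) By Lemma~\ref{lem:median}~iii), there are orders $\tau$ and $\tau^H$ that are both incident to $K$. Apply Lemma~\ref{lem:edge}~i).

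	ii) Choose a side of $H$ and a side of $J$. By Lemma~\ref{lem:median}~iii), there are orders $\tau$ and $\sigma$, incident to $K$ and on the same side of $K$, with $\tau$ on the chosen side of $H$ and $\sigma$ on the chosen side of $J$. The orders $\sigma,\tau,\sigma^K,\tau^K$ show that every wall in $\Sep(\sigma,\tau)$ crosses $K$. By~i), Lemma~\ref{lem:exchange} applies. The resulting order agrees with $\tau$ on the edges of $H$, which lie in $M$, and with $\sigma$ on the edges of $J$, none of which lies in $M$.
\end{proof}

A \emph{partner} of $K$ is a wall that crosses $K$ and has the same support. For instance, the two walls of the maximal domain $\{1234,2413,3142,4321\}$ are partners.

\begin{lemma}\label{lem:partner}
	A wall $K$ has at most one partner $K^*$. The partner crosses every other wall that crosses $K$.
\end{lemma}

\begin{proof}
	Partition $V:=V(K)$ into \emph{classes} of vertices that have the same set of neighbours in $K$. A class contains no edge of $K$, so it is a proper subset of $V$. A module of $K$ that lies in $V$ and contains no edge of $K$ lies in one class.

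	We first show that each class $P$ is rigid for $K$. We may assume $|P|\ge2$. Let $\sigma$ be incident to $K$, let $a$ and $b$ be the first and last members of $P$ in $\sigma$, and let $M$ be the interval of $\sigma$ from $a$ to $b$. Since $a$ also precedes $b$ in $\sigma^K$, a candidate between them in either order is not adjacent to both, and so is adjacent to neither. Hence $M$ is an interval of $\sigma^K$ and contains no neighbour of $a$. In particular $M\subsetneq V$. By Lemma~\ref{lem:edge}, $M$ is a module of $K$ without edges, so $M=P$.

	Let $K^*$ be a partner of $K$. By Lemma~\ref{lem:rigid}~i), it has no edge inside a class. Let $\Gamma$ be the graph on $V$ formed by the pairs that lie in neither $K$ nor $K^*$, and take four orders as in Lemma~\ref{lem:median}~iii) for $K$ and $K^*$. No triangle has one edge in each of $K$, $K^*$ and $\Gamma$, because one of the four orders would be cyclic on it. Both $K$ and $K^*$ are connected and span $V$, so $\Gamma$ is disconnected by Gallai's theorem.

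	Let $C$ be a component of $\Gamma$, let $\{a,b\}$ be an edge of $\Gamma$ in $C$, and let $z\in V\setminus C$. Then $\{z,a\}$ and $\{z,b\}$ both lie in $K$ or both lie in $K^*$. They can be reversed together while $\{a,b\}$ is kept, so $z$ is between $a$ and $b$ in none of the four orders. Thus $C$ is an interval of all four. Since $C\ne V$, Lemma~\ref{lem:edge}~i) shows that $C$ lies in a class. Therefore $K^*$ consists exactly of the pairs that join different classes and are not in $K$. This proves uniqueness.

	Finally, let $J\ne K^*$ cross $K$. If $V(J)\not\subseteq V$, apply Lemma~\ref{lem:rigid}~ii) with $M=V$. Otherwise $V(J)\subsetneq V$. Since $V(J)$ is rigid for $J$, it is a module of $K$ without edges of $K$, so it lies in a class $P$. Apply Lemma~\ref{lem:rigid}~ii) with $M=P$.
\end{proof}

\begin{definition}[Nesting]
	In each pair of partners, declare one wall to be the smaller. We write $H\sqsubset K$ if $H$ crosses $K$ and either $V(H)\subsetneq V(K)$ or $H$ is the smaller partner of $K$.
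\end{definition}

\begin{proposition}\label{prop:nesting}
	The relation $\sqsubset$ has the following properties.
	\begin{compactenum}[i)]
		\item If $H$ and $K$ cross and their supports meet, then exactly one of $H\sqsubset K$ and $K\sqsubset H$ holds.
		\item If $H\sqsubset K$, and $J$ crosses $K$ but not $H$, then $J\sqsubset K$.
		\item It is transitive.
		\item If $\beta\in D$ and $J\le_\beta H\sqsubset K$, then $J<_\beta K$ or $J\sqsubset K$.
	\end{compactenum}
\end{proposition}

\begin{proof}
	i) If $V(H)\not\subseteq V(K)$, then some edge of $H$ joins $V(K)$ to a candidate $z\notin V(K)$. By Lemma~\ref{lem:rigid}~i), $z$ is adjacent in $H$ to all of $V(K)$, so $V(K)\subseteq V(H)$.

	ii) We may assume $J\ne H$. By Lemma~\ref{lem:partner}, $J$ is not the partner of $K$. By Lemma~\ref{lem:rigid}~ii), $V(J)\subseteq V(K)$.

	iii) Let $H\sqsubset K\sqsubset L$. If $L$ did not cross $H$, then ii) would give $L\sqsubset K$, contrary to~i). So $H$ and $L$ cross. The inclusion $V(H)\subseteq V(L)$ is proper, since $K$ does not have two partners.

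	iv) Some order is separated from $\beta$ by $H$ and $K$, and hence also by $J$. The relation $K\le_\beta J$ would give $K\le_\beta H$, which is false. So by Lemma~\ref{lem:median}~i), either $J<_\beta K$ or $J$ crosses $K$. In the second case ii) applies.
\end{proof}

\subsection{Cuts and bracketings}\label{ssec:cuts}

A \emph{bracketing} of an order $\sigma$ is a binary tree of intervals of $\sigma$. Its root is $X$, its leaves are the singletons, and every other node, as well as the root, is the disjoint union of its two children. Our aim is to bracket all orders of $D$ with few sets.

Fix $\beta\in D$. Let $\cF$ be the family of all intervals of the orders $\beta_E$, where $E$ consists of at most three walls, possibly together with the partner of one of them, and $\beta_E$ is defined. Then
\begin{equation}\label{eq:size}
	|\cF|\le 2\Big(1+\binom n2\Big)^3\cdot n^2\le n^8.
\end{equation}

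For the rest of this subsection, fix $\sigma=x_1\ldots x_n\in D$ and put $W:=\Sep(\sigma,\beta)$. We order $W$ by $\le_\sigma$, written $\le$. On $W$ this is the reverse of $\le_\beta$. Hence, for $E\subseteq W$,
\begin{equation}\label{eq:blocked}
	\Sep(\sigma,\beta_E)=\{H\in W\mid H\not\ge J\text{ for all }J\in E\}.
\end{equation}

A \emph{cut} is an integer $u$ with $0\le u\le n$. A wall in $W$ \emph{straddles} $u$ if it has an edge $\{x_i,x_j\}$ with $i\le u<j$. Let $\cM_u$ be the set of minimal walls among those that straddle $u$. A wall $H\in W$ \emph{reaches} $u$ if $H\ge J$ for some $J\in\cM_u$.

\begin{lemma}\label{lem:stack}
	Let $0<u<n$ and $H\in\cM_u$.
	\begin{compactenum}[i)]
		\item The set $\cM_u$ is totally ordered by $\sqsubset$.
		\item If no wall strictly below $H$ straddles $u+1$, then $x_{u+1}\in V(H)$. If no wall strictly below $H$ straddles $u-1$, then $x_u\in V(H)$.
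	\end{compactenum}
\end{lemma}

\begin{proof}
	Let $H,K\in\cM_u$, and let $\tau$ be the order separated from $\sigma$ by the walls strictly below $H$ or $K$. It is incident to both walls, and $\{x_1,\dots,x_u\}$ is one of its prefixes. The supports of $H$ and $K$ are intervals of $\tau$ that meet this prefix and its complement. So both contain the candidates in places $u$ and $u+1$ of $\tau$. Distinct members of $\cM_u$ cross, and i) follows from Proposition~\ref{prop:nesting}. For~ii), take $K=H$. Under the first hypothesis, $\{x_1,\dots,x_{u+1}\}$ is also a prefix of $\tau$, so $x_{u+1}$ is in place $u+1$. The second case is symmetric.
\end{proof}

The sets $\cM_u$ may be large, as in Example~\ref{ex:caterpillar}. We therefore disregard walls that move a given interval only as a whole. For $K\in W$ put
\[
	\cI_K:=\{H\in W\mid H<K\text{ or }H\sqsubset K\},
\]
and put $\cI_\infty:=W$. These are order ideals by Proposition~\ref{prop:nesting}~iv).

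\begin{definition}[Simple cuts and good pairs]
	Let $K\in W\cup\{\infty\}$. A cut $u$ is \emph{$K$-simple} if $\cM_u\cap\cI_K$ is empty or has a lower bound in $(W,\le)$. For cuts $s<t$ put $A(s,t):=\{x_{s+1},\dots,x_t\}$. The pair $(s,t)$ is \emph{$K$-good} if
	\begin{compactenum}[i)]
		\item $s$ and $t$ are $K$-simple, and
		\item either $K=\infty$, or $A(s,t)\subseteq V(K)$ and $K\in\cM_u$ for all $s<u<t$.
	\end{compactenum}
	A pair is \emph{good} if it is $K$-good for some $K$.
\end{definition}

\begin{lemma}\label{lem:good}
	If $(s,t)$ is good, then $A(s,t)\in\cF$.
\end{lemma}

\begin{proof}
	Let $(s,t)$ be $K$-good and put $A:=A(s,t)$. Form $E\subseteq W$ from a lower bound of $\cM_s\cap\cI_K$ and one of $\cM_t\cap\cI_K$, whenever these sets are nonempty. If $K\ne\infty$, add $K$, and add $K^*$ if it exists and lies in $W$. We show that $A$ is a module of every $H\in\Sep(\sigma,\beta_E)$. Then $A$ is an interval of $\beta_E$, as required.

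	Suppose that $H\in\cI_K$. If $H$ straddled $s$, it would lie weakly above a member of $\cM_s\cap\cI_K$, contrary to~\eqref{eq:blocked}. The same holds for $t$. So no edge of $H$ joins $A$ to its complement.

	Suppose that $H\notin\cI_K$. Then $K\neq\infty$, and by~\eqref{eq:blocked} the walls $H$ and $K$ are incomparable, so they cross. Neither $H\sqsubset K$ nor $H=K^*$ holds, so $V(H)\not\subseteq V(K)$. By Lemma~\ref{lem:rigid}~i), $V(K)$ is a module of $H$ without edges of $H$. Its subset $A$ is then a module as well.
\end{proof}

\begin{lemma}\label{lem:split}
	If $(s,t)$ is good and $t-s\ge2$, then $(s,u)$ and $(u,t)$ are good for some $s<u<t$.
\end{lemma}

\begin{proof}
	Choose $K$ such that $(s,t)$ is $K$-good and $\cI:=\cI_K$ is as small as possible. It suffices to find a $K$-simple cut strictly between $s$ and $t$. Assume that there is none, and write $\cM'_u:=\cM_u\cap\cI$. For $s<u<t$ the set $\cM'_u$ is nonempty and has no lower bound. Let $L_u$ be its largest element under $\sqsubset$. We claim that
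	\begin{equation}\label{eq:star}
		\text{if $H\in\cI$ reaches $u$, then $H\ge L_u$ or $H\sqsubset L_u$.}
	\end{equation}
	Indeed, $H\ge J$ for some $J\in\cM'_u$. Suppose that $H\not\ge L_u$. Then $J\sqsubset L_u$. The relation $H<L_u$ would give $J<L_u$, so $H$ crosses $L_u$. Since $H$ does not cross $J$, Proposition~\ref{prop:nesting}~ii) gives $H\sqsubset L_u$.

	\smallskip
	\emph{Step 1: all $L_u$ coincide.} Let $s<u<u+1<t$. Suppose first that $L_u$ reaches $u+1$ and $L_{u+1}$ reaches $u$, and apply~\eqref{eq:star} to both. If the two walls crossed, each would be nested in the other. So each is weakly above the other, and $L_u=L_{u+1}$.

	Otherwise we may assume by symmetry that $L_u$ does not reach $u+1$. Since $L_u$ is connected, Lemma~\ref{lem:stack}~ii) gives
	\[
		x_{u+1}\in V(L_u)\subseteq\{x_1,\dots,x_{u+1}\}.
	\]
	As $\cM'_{u+1}$ has no lower bound, it contains a wall $H\not\ge L_u$. This wall straddles $u+1$, so $V(H)\not\subseteq V(L_u)$. By~\eqref{eq:star}, $H$ does not reach $u$, and therefore
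	\[
		x_{u+1}\in V(H)\subseteq\{x_{u+1},\dots,x_n\}.
	\]
	Moreover $H\not\le L_u$, because $L_u$ does not reach $u+1$. Thus $H$ and $L_u$ cross, and their supports meet exactly in $x_{u+1}$. This contradicts Proposition~\ref{prop:nesting}~i). We write $L$ for the common value of the $L_u$.

	\smallskip
	\emph{Step 2: $A(s,t)\subseteq V(L)$.} For $s+1<i<t$ we have $L\in\cM_{i-1}\cap\cM_i$, so $x_i\in V(L)$ by Lemma~\ref{lem:stack}~ii). If every member of $\cM'_{s+1}$ reached $s$, then $\cM'_s$ would be nonempty, and its lower bound would be a lower bound of $\cM'_{s+1}$. So some $H\in\cM'_{s+1}$ does not reach $s$, and $x_{s+1}\in V(H)\subseteq V(L)$. Symmetrically, $x_t\in V(L)$.

	\smallskip
	\emph{Step 3: $\cI_L\subsetneq\cI$.} We have $L\in\cI\setminus\cI_L$, and the walls below $L$ lie in the ideal $\cI$. For $K=\infty$ there is nothing more to prove. Otherwise $K$ and $L$ both lie in $\cM_{s+1}$, so $L\not<K$ and hence $L\sqsubset K$. Then $H\sqsubset L$ implies $H\sqsubset K$.

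	\smallskip
	By Step~3, the cuts $s$ and $t$ are $L$-simple. By Steps~1 and~2, the pair $(s,t)$ is $L$-good. This contradicts the choice of $K$.
\end{proof}

\begin{theorem}\label{thm:bracketing}
	For every acyclic domain $D$ on $n\ge2$ candidates, maximal or not, there is a family $\cF$ of at most $n^8$ sets such that every order in $D$ has a bracketing with all nodes in $\cF$.
\end{theorem}

\begin{proof}
	Enlarge $D$ to a maximal acyclic domain and take the family in~\eqref{eq:size}, which does not depend on $\sigma$. For each $\sigma\in D$, the pair $(0,n)$ is $\infty$-good because $\cM_0=\cM_n=\varnothing$. Split it recursively by Lemma~\ref{lem:split}, and apply Lemma~\ref{lem:good}.
\end{proof}

\subsection{Enumerating the orders}\label{ssec:enum}

Fix $\beta\in D$. In this subsection $\le$ stands for $\le_\beta$. A \emph{clique} is a possibly empty set of pairwise crossing walls, and $\Num(R)$ is the number of cliques contained in $R\subseteq\Walls$. By the Helly property, $\beta_E$ is defined for every clique $E$. By Lemma~\ref{lem:median}, the map $E\mapsto\beta_E$ is a bijection from the cliques to $D$, whose inverse sends $\sigma$ to the set of maximal elements of $\Sep(\beta,\sigma)$. Thus
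\begin{equation}\label{eq:cliques}
	|D|=\Num(\Walls),
\end{equation}
a known identity for median graphs, see~\cite{DHHM}. We count cliques by listing their walls from left to right, as the cut paths of~\cite{LL} traverse the tiles of a Cambrian domain. The difficulty is that the position of a support can depend on the rest of the clique. We will use the following consequence of Lemma~\ref{lem:median}~i):
\begin{equation}\label{eq:dagger}
	\text{if $G$ crosses $H$ and $K\le G$, then $K<H$ or $K$ crosses $H$.}
\end{equation}

Fix a clique $E$, and let $\lk(E)$ be the set of walls that cross every member of $E$. We write $+$ for unions of cliques and single walls. For $H\in\lk(E)$ put
\[
	\down{E}H:=\{K\in\Walls\mid K\le H\text{ and }K\not\le J\text{ for all }J\in E\}=\Sep(\beta_E,\beta_{E+H}).
\]
The order $\beta_{E+H}$ is incident to $H$. So it lists a set $V^-(H)$, then $V(H)$, and then a set $V^+(H)$. These three sets are the \emph{blocks} of $H$. The blocks and the notions that follow depend on $E$.

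\begin{definition}[Carried and anchored walls]
	Let $G,H\in\lk(E)$. We say that $H$ \emph{carries} $G$ if $G\sqsubset K$ for some $K\in\down{E}H$. We say that $G$ is \emph{anchored at} $H$ if $G$ crosses $H$ and does not carry $H$. A clique in $\lk(E)$ is \emph{free} if none of its members carries another.
\end{definition}

\begin{lemma}\label{lem:carry}
	Carrying is a strict partial order on $\lk(E)$.
\end{lemma}

\begin{proof}
	It is irreflexive because $G\sqsubset K\le G$ is impossible. Suppose that $G\sqsubset K\in\down{E}H$ and $H\sqsubset K'\in\down{E}H'$. By Proposition~\ref{prop:nesting}~iv), either $K<K'$, and then $K\in\down{E}H'$, or $K\sqsubset K'$, and then $G\sqsubset K'$. In both cases $H'$ carries $G$.
\end{proof}

\begin{lemma}\label{lem:anchored}
	Let $H\in\lk(E)$.
	\begin{compactenum}[i)]
		\item If $F$ is a clique of walls anchored at $H$, then $\beta_{E+H+F}$ lists $V^-(H)$, then $V(H)$, then $V^+(H)$.
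		\item The support of a wall anchored at $H$ lies in one block of $H$. Two such walls cross if their supports lie in different blocks.
		\item If $G$ is anchored at $H$, $K\in\down{E}G$ and $K\not\le H$, then $V(K)$ and $V(G)$ lie in the same block of $H$.
	\end{compactenum}
\end{lemma}

\begin{proof}
	Let $K$ be as in~iii). By~\eqref{eq:dagger} it lies in $\lk(E+H)$. Since $\down{E}K\subseteq\down{E}G$, it is anchored at $H$. In particular $H\sqsubset K$ fails, so $V(K)$ is contained in $V(H)$ or disjoint from it. All walls that separate $\beta_{E+H}$ from $\beta_{E+H+F}$ are of this kind, which proves~i).

	A wall $G$ anchored at $H$ separates $\beta_{E+H}$ from $\beta_{E+H+G}$. By~i), none of its edges joins two blocks. Being connected, it is supported in one block. Among the orders of $D$ that list the three blocks in succession, Lemma~\ref{lem:exchange} lets us combine the arrangements of the blocks freely. Both sides of $G$ occur among these orders, and the side depends only on the arrangement of the block that contains $V(G)$. This proves~ii). Finally iii) follows from~ii), as $K$ is anchored at $H$ and does not cross $G$.
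\end{proof}

The members of a free clique are anchored at each other and have disjoint supports. Write $H\lhd H'$ if $\{H,H'\}$ is a free clique of size two and $V(H)$ precedes $V(H')$ in $\beta_{E+H+H'}$. By Lemma~\ref{lem:anchored}~i), the second condition is equivalent to $V(H)\subseteq V^-(H')$, and also to $V(H')\subseteq V^+(H)$.

\begin{lemma}\label{lem:chains}
	The relation $\lhd$ is a strict partial order on $\lk(E)$, and its chains are the free cliques.
\end{lemma}

\begin{proof}
	Only transitivity needs proof. Let $H\lhd H'\lhd H''$. By Lemma~\ref{lem:anchored}~ii), applied to $H'$, the walls $H$ and $H''$ cross. Suppose that $H\sqsubset K\in\down{E}H''$. Then $K\not\le H'$, since $H'$ does not carry $H$. Lemma~\ref{lem:anchored}~iii) gives $V(H)\subseteq V(K)\subseteq V^+(H')$, which is false. So $H''$ does not carry $H$, and symmetrically $H$ does not carry $H''$. By Lemma~\ref{lem:anchored}~i), the order $\beta_{E+H+H'+H''}$ lists $V(H)$ before $V(H')$ before $V(H'')$, and its candidates before $V(H'')$ form $V^-(H'')$. Hence $H\lhd H''$.
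\end{proof}

Adjoin a least element $\hat0$ and a greatest element $\hat1$ to this poset, and put $V^+(\hat0)=V^-(\hat1)=X$.

\begin{definition}[Interiors, gaps and frames]
	For a wall $H$ let $\In(H):=\{G\in\Walls\mid G\sqsubset H\}$. For $H\lhd H'$, not both adjoined elements, let $E':=\{H,H'\}\cap\Walls$ and
	\[
		\Gap_E(H,H'):=\{G\in\lk(E+E')\mid \text{a member of $E'$ carries $G$, and }V(G)\subseteq V^+(H)\cap V^-(H')\}.
	\]
	A \emph{frame} is a pair $(E,R)$, where $E$ is a clique with $|E|\le2$ and $R\subseteq\lk(E)$, such that $\down{E}H\subseteq R$ and $\In(H)\subseteq R$ for all $H\in R$.
\end{definition}

The pair $(\varnothing,\Walls)$ is a frame. In any frame, $R$ contains every wall that is carried by one of its members.

\begin{theorem}\label{thm:formula}
	Let $D$ be a maximal acyclic domain, so that $|D|=\Num(\Walls)$. Every frame $(E,R)$ satisfies
	\begin{equation}\label{eq:formula}
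		\Num(R)=1+\sum_{k\ge1}\ \sum_{\substack{H_1\lhd\dots\lhd H_k\\ H_1,\dots,H_k\in R}}\ \prod_{i=1}^k\Num\big(\In(H_i)\big)\prod_{i=0}^k\Num\big(\Gap_E(H_i,H_{i+1})\big),
	\end{equation}
	where $H_0=\hat0$ and $H_{k+1}=\hat1$. The sets on the right are proper subsets of $R$, and the pairs
	\[
		\big(\{H_i\},\In(H_i)\big)\qquad\text{and}\qquad\big(\{H_i,H_{i+1}\}\cap\Walls,\ \Gap_E(H_i,H_{i+1})\big)
	\]
	are again frames.
\end{theorem}

\begin{proof}
	For a free clique $F\subseteq R$, let $P(F)$ be the set of walls in $R$ that cross all members of $F$ and are carried by at least one of them. In any clique contained in $R$, the members that are carried by no other member form a free clique $F$. By Lemma~\ref{lem:carry}, the cliques that give rise to a fixed $F$ are exactly the unions of $F$ with a clique in $P(F)$. Hence $\Num(R)=\sum_F\Num(P(F))$, and $F=\varnothing$ contributes $1$.

	Let $F=\{H_1\lhd\dots\lhd H_k\}$. By Lemma~\ref{lem:anchored}~i), the order $\beta_{E+F}$ lists the \emph{segments}
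	\[
		Z_0,\ V(H_1),\ Z_1,\ \dots,\ V(H_k),\ Z_k,\qquad\text{where } Z_i:=V^+(H_i)\cap V^-(H_{i+1}).
	\]
	A wall carried by a member of $F$ carries no member of $F$, by Lemma~\ref{lem:carry}. So every $G\in P(F)$ is anchored at all $H_i$. By Lemma~\ref{lem:anchored}~ii), it is supported in one segment, and walls of $P(F)$ in different segments cross. Thus $\Num(P(F))$ is a product over the segments. We now identify the factors.

	Let $G\in P(F)$. If $V(G)\subseteq V(H_i)$, then $G\sqsubset H_i$, because $G$ does not carry $H_i$. Suppose that $V(G)\subseteq Z_i$ and $G\sqsubset K\in\down{E}H_j$. If $j>i+1$, then $V(K)$ meets $V^-(H_{i+1})$ while $V(H_j)\subseteq V^+(H_{i+1})$. Lemma~\ref{lem:anchored}~iii) forces $K\le H_{i+1}$, so $H_{i+1}$ carries $G$. Similarly, if $j<i$, then $H_i$ carries $G$. In all cases $G\in\Gap_E(H_i,H_{i+1})$.

	Conversely, a wall $G\in\In(H_i)$ lies in $R$ and is anchored at $H_i$. It crosses every other $H_j$ by Lemma~\ref{lem:anchored}~ii). A wall $G\in\Gap_E(H_i,H_{i+1})$ lies in $R$ and is anchored at the walls among $H_i,H_{i+1}$. The same lemma, applied to $H_{i+1}$ for $j>i+1$ and to $H_i$ for $j<i$, shows that $G$ crosses $H_j$. In both cases $G\in P(F)$. This proves~\eqref{eq:formula}, and shows that all sets on its right side lie in $R\setminus F$.

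	The pair $(\{H_i\},\In(H_i))$ is a frame by Proposition~\ref{prop:nesting}~iii) and~iv). Now put $E':=\{H_i,H_{i+1}\}\cap\Walls$ and $R':=\Gap_E(H_i,H_{i+1})$. Let $G\in R'$, say $G\sqsubset K'\in\down{E}H$ with $H\in E'$.

	If $K\in\down{E'}G$, then $K\not<K'$, so $K\sqsubset K'$ by Proposition~\ref{prop:nesting}~iv). By~\eqref{eq:dagger}, $K$ crosses the members of $E'$. Thus both $K$ and $G$ lie in $P(E')$. They do not cross, so they lie in the same segment of the free clique $E'$, and $K\in R'$.

	If $J\sqsubset G$, then $J\sqsubset K'$, so $J\in R$, and $V(J)\subseteq V(G)$. A member of $E'$ that did not cross $J$ would be nested in $G$ by Proposition~\ref{prop:nesting}~ii), although its support is disjoint from $V(G)$. Hence $J\in R'$, and $(E',R')$ is a frame.
\end{proof}

\begin{corollary}\label{cor:poly}
	Suppose that one never condition is given for each triple of $n$ candidates, and that the set $D$ of orders satisfying them is a maximal acyclic domain. Then $|D|$ can be computed in time polynomial in $n$.
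\end{corollary}

Every maximal acyclic domain can be presented in this way.

\begin{proof}
	Use one Boolean variable for each pair of candidates. A never condition forbids two orders of its triple, and we forbid $abc$ by the clause ``$b$ precedes $a$ or $c$ precedes $b$''. The two forbidden orders have opposite cyclic orientations, so the two clauses also exclude both cyclic tournaments on the triple. Hence $D$ is the solution set of a $2$-SAT instance. By satisfiability tests we find, in polynomial time, an order $\beta$, the walls, the crossing relation and $\le_\beta$. The relation $\sqsubset$, the orders $\beta_E$ and all sets in~\eqref{eq:formula} are computed directly from these data.

	Evaluate~\eqref{eq:formula} recursively, starting from $(\varnothing,\Walls)$ and storing all results. Every further frame is specified by at most four walls, possibly with $\hat0$ or $\hat1$, so $O(n^8)$ frames occur. For each of them, the right side of~\eqref{eq:formula} is a weighted count of paths in an acyclic digraph with $O(n^2)$ vertices. All numbers involved have polynomially many digits.
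\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Maximal domains}

We evaluate Theorem~\ref{thm:formula} in three cases.

\begin{example}
	In a Cambrian acyclic domain of type~$A$, or any domain of tiling type, the walls are single pairs and correspond to the crossings of a pseudoline arrangement. No wall is nested in another, so all interiors and gaps are empty, and $|D|$ is the number of chains of $\lhd$. If $\beta$ is the identity, these chains are the antichains of the natural partial order on the crossings. This is the description used in~\cite{GR,LL}.
\end{example}

\begin{example}[Example~\ref{ex:caterpillar} continued]
	The walls are $H_i=\{\{i,j\}\mid j>i\}$ for $i<n$, and $H_j\sqsubset H_i$ for $i<j$. Free cliques have at most one member, and all gaps are empty. The recursion reads $\Num(\In(H_i))=1+\sum_{j>i}\Num(\In(H_j))$. It gives $\Num(\In(H_i))=2^{n-1-i}$ and $|D|=2^{n-1}$.
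\end{example}

\begin{example}
	Replace $x$ by $ab$ or $ba$ in $\{zxy,xzy,xyz,yxz\}$, and take $\beta=zaby$. The walls are
	\[
		K=\{\{z,a\},\{z,b\}\},\qquad H=\{\{z,y\}\},\qquad J=\{\{y,a\},\{y,b\}\},\qquad G=\{\{a,b\}\},
	\]
	with $K<H<J$ and $\In(K)=\In(J)=\{G\}$. The wall $H$ carries $G$ although their supports are disjoint, and $\Gap_\varnothing(\hat0,H)=\{G\}$. The free cliques $\varnothing,\{G\},\{K\},\{H\},\{J\}$ contribute $1+1+2+2+2=8$.
\end{example}

\subsection{Domains that are not maximal}

Maximality cannot be dropped from Corollary~\ref{cor:poly}, unless all of $\#\mathrm P$ is computable in polynomial time.

\begin{proposition}
	Given one never condition for each triple, it is $\#\mathrm P$-hard to count the orders that satisfy them.
\end{proposition}

\begin{proof}
	Let $\Gamma$ be a graph on $\{1,\dots,k\}$, and take the candidates $1<\dots<k<a<b$. For each edge $\{i,j\}$ of $\Gamma$, require that $a$ is never first in $\{i,j,a\}$. In every other triple, require that the smallest member is never in the middle. The triples containing $b$ force each $i$ to come before all larger candidates or after all of them, and then all never-middle conditions hold. The other conditions say that the candidates $i$ which come after $a$ form an independent set of $\Gamma$. The order of $a$ and $b$ is free. So the number of orders is twice the number of independent sets of $\Gamma$, which is $\#\mathrm P$-hard to compute~\cite{Val}.
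\end{proof}

\section{Lower and upper bounds}\label{sec:bounds}

\subsection{A converse to the replacement inequality}

\begin{lemma}\label{lem:converse}
	Every acyclic domain on $n\ge3$ candidates is contained in a union of at most $n^8$ domains produced by the replacement scheme, in each of which the substituted domain has $k$ candidates for some $n/3<k\le 2n/3$. In particular,
	\[
		f(n)\le n^8\max_{n/3<k\le 2n/3}f(k)f(n-k+1).
	\]
\end{lemma}

\begin{proof}
	Let $D$ be the domain and take $\cF$ from Theorem~\ref{thm:bracketing}. In the bracketing of an order $\sigma\in D$, descend from the root to a larger child until the size is at most $2n/3$. We arrive at an interval $A\in\cF$ of $\sigma$ with $n/3<|A|\le 2n/3$. For each such set $A$, fix $a\in A$. All orders of $D$ in which $A$ is an interval are obtained by substituting the restriction of $D$ to $A$ for the letter $a$ in the restriction of $D$ to $(X\setminus A)\cup\{a\}$. Both restrictions are acyclic.
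\end{proof}

\subsection{The growth of $f(n)$}

The passage from Lemma~\ref{lem:converse} to a rate of convergence follows the treatment of nearly subadditive sequences by de Bruijn and Erd\H os~\cite{dBE}.

\begin{theorem}\label{thm:bounds}
	The constant $\gamma$ of~\eqref{eq:gamma} has the following properties.
	\begin{compactenum}[a)]
		\item For every integer $p\ge2$ there is $k$ with $p\le k\le 3p$ and $f(k)\ge\gamma^{k-1}/(5k)^8$.
		\item There is a constant $C$ such that for all $n\ge1$,
		\[
			\gamma^{n-1}\,n^{-C\log n}\le f(n)\le\gamma^{n-1}.
		\]
		\item There are positive integers $s(n)=O(\log^2(n+1))$ such that for all $n,m\ge1$,
		\[
			f(n+m)\le 2^{s(n)+s(m)-2}f(n+1)f(m+1)\le f\big(n+s(n)\big)f\big(m+s(m)\big).
		\]
	\end{compactenum}
\end{theorem}

\begin{proof}
	a) Put $\lambda:=\max_{p\le k\le 3p}\big((5k)^8f(k)\big)^{1/(k-1)}$. We show by induction that $f(n)\le\lambda^{n-1}/(5n)^8$ for all $n\ge p$. For $n\le 3p$ this is the definition of $\lambda$. For $n>3p$, let $k$ attain the maximum in Lemma~\ref{lem:converse} and put $\ell:=n-k+1$. Then $p<k,\ell<n$ and $k\ell\ge 2n^2/9$. Hence
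	\[
		f(n)\le\frac{n^8\lambda^{n-1}}{(25k\ell)^8}\le\lambda^{n-1}\Big(\frac{9}{50n}\Big)^8\le\frac{\lambda^{n-1}}{(5n)^8}.
	\]
	It follows that $\gamma\le\lambda$, which is the claim. In particular, this gives another proof that $\gamma$ is finite.

	b) Put $\delta(n):=(n-1)\log\gamma-\log f(n)$. By~\eqref{eq:gamma} we have $\delta(n)\ge0$, and by~\eqref{eq:super} we have $\delta(k+\ell-1)\le\delta(k)+\delta(\ell)$. For $n\ge6$, apply~a) with $p=\lfloor n/3\rfloor$. We obtain $k$ with $(n-2)/3\le k\le n$ and $\delta(k)\le 8\log(5n)$. Then $\ell:=n-k+1$ satisfies
	\[
		\delta(n)\le 8\log(5n)+\delta(\ell)\qquad\text{and}\qquad \ell-5\le\tfrac23(n-5).
	\]
	After at most $1+\log_{3/2}n$ such steps the argument is at most $5$. Therefore
	\[
		\delta(n)\le 8(1+\log_{3/2}n)\log(5n)+4\log\gamma
	\]
	for all $n$. Together with $\delta(1)=0$, this proves~b).

	c) Put $s(n):=1+\lceil\delta(n+1)/\log2\rceil$. Then $\gamma^n\le 2^{s(n)-1}f(n+1)\le f(n+s(n))$, where the second inequality uses $f(j+1)\ge2f(j)$. Multiply this by the same inequalities for $m$, and use $f(n+m)\le\gamma^{n+m}$.
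\end{proof}

\begin{corollary}\label{cor:computable}
	For $p\ge2$, let $\gamma_p:=\max_{2\le k\le 3p}f(k)^{1/(k-1)}$ be the best growth rate that the replacement scheme attains from domains on at most $3p$ candidates. Then
	\[
		\gamma_p\le\gamma\le(15p)^{8/(p-1)}\,\gamma_p .
	\]
	In particular, $\gamma-\gamma_p=O(p^{-1}\log p)$, and $\gamma$ is a computable real number.
\end{corollary}

\begin{proof}
	The two inequalities follow from~\eqref{eq:gamma} and Theorem~\ref{thm:bounds}~a). Each value $f(k)$ is determined by a finite search, and $(15p)^{8/(p-1)}$ tends to $1$.
\end{proof}

\begin{remark}
	By Corollary~\ref{cor:computable}, every strict upper bound on $\gamma$ is certified by finitely many values of $f$, just as every strict lower bound is by~\eqref{eq:gamma}. For example, if $\gamma\ne\sqrt5$, then a finite computation proves this, although it may be far out of practical reach.
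\end{remark}

\end{document}
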